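\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Robustness and breakdown of spectral $\pi$ pairing\\ in the random-field Floquet quantum Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majorana $\pi$ modes arrange the many-body eigenphases of the Floquet quantum Ising chain in antipodal pairs. Numerics and self-consistent perturbation theory [Schmid \emph{et al.}, Phys.\ Rev.\ Lett.\ \textbf{132}, 210401 (2024)] indicate that this pairing withstands random longitudinal fields. We prove both this robustness and a limit to it. At exchange coupling $J=1/2$ and for longitudinal fields of any strength, all pairs are split by at most $4u(5Nu)^{N-1}$, where $u$ is the error of the spin-flip pulse and $N\le 1/(5u)$ is the chain length. In contrast, throughout the gapped phases, every sufficiently weak nonzero random field destroys the spectrum-wide pairing of long chains. Almost surely, and however the partners are assigned, the mean splitting exceeds the many-body level spacing by a factor that grows exponentially with $N$. The breakdown is caused by resonant eigenvectors of the spatial transfer matrix, whose growth rate we obtain exactly in the weak-field limit.
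\end{abstract}

\maketitle

{\em Introduction.---}Periodically driven spin chains can host edge operators that anticommute with the evolution over one period \cite{Jiang,Thakurathi,Khemani}. Such a $\pi$ mode is called strong when it organizes the entire many-body spectrum \cite{Fendley,Yates}. Each eigenphase then has a partner on the opposite side of the unit circle, up to a splitting far below the level spacing. An experiment with superconducting qubits found the associated edge oscillations to be insensitive to symmetry-breaking fields \cite{Mi}. This raises the question of how much of the spectral pairing survives such fields.

We consider an open chain of $N$ qubits with Floquet operator $U=U_hU_gU_J$, where
\begin{gather}
U_h=e^{\frac{i\pi}{2}\sum_{j=1}^N h_jZ_j},\qquad U_g=e^{\frac{i\pi g}{2}\sum_{j=1}^N X_j},\nonumber\\
U_J=e^{\frac{i\pi J}{2}\sum_{j=1}^{N-1}Z_jZ_{j+1}}.
\end{gather}
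Random longitudinal fields $h_j$ are independent and uniform in $[-dh,dh]$. For $dh=0$ and $0<g,J<1$, the model describes free fermions with eigenphases $\pm\epsilon_k$,
\begin{equation}
\cos\epsilon_k=\cos\pi g\cos\pi J+\sin\pi g\sin\pi J\cos k .
\label{disp}
\end{equation}
The gaps close on the lines $g=J$ and $g+J=1$. For $g+J>1$, there are Majorana $\pi$ modes with splitting proportional to $e^{-N/\xi_\pi}$, where $1/\xi_\pi=\ln[\tan\frac{\pi g}{2}\tan\frac{\pi J}{2}]$ \cite{Schmid}. The pairing is well defined when this is small compared to the level spacing $2\pi/2^N$.

Schmid \emph{et al.}\ \cite{Schmid} found that random longitudinal fields barely enlarge the $\pi$ splittings, and concluded that the pairing stays exponentially precise in $N$. Their evidence is exact diagonalization of short chains and a self-consistent second-order theory, later applied to time crystals and product modes \cite{Penner,Moeckel}. Rigorous results on prethermalization \cite{Abanin,ElseBauer,ElseFendley,Shtanko} give lower bounds on the lifetime of edge modes \cite{Mi}. Numerics and golden-rule arguments suggest that in interacting chains this lifetime is finite \cite{Yates,Yeh}. To our knowledge, none of these works proves whether the pairing persists as $N\to\infty$.

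Here we bound the splittings from above and from below without truncating a perturbation series. The upper bound holds for every configuration of longitudinal fields. The lower bound, our main result, shows that the limits $N\to\infty$ and $dh\to0$ do not commute. To avoid any assumption on which levels are partners, we consider all partitions of the $2^N$ eigenphases into pairs. The splitting $\delta$ of a pair $E,E'$ is the distance of $E-E'-\pi$ from $2\pi\mathbb Z$. We write $\delta_{\max}$ for the largest splitting and $\delta_{\rm av}$ for the mean splitting, each minimized over all partitions. Complete proofs are given in the Supplemental Material.

{\em Longitudinal fields of arbitrary strength.---}Let $u=\pi|1-g|/2$ be the angle by which $U_g$ misses a perfect spin flip.

\begin{theorem}
Let $q>0$ be even, $p$ odd, and $1\le m\le N-1$. Suppose that
\begin{equation}
\rho=\frac{1}{qm}\Big(\frac25-\frac{\pi m}{2}|qJ-p|\Big)
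\end{equation}
is positive and that $u\le\rho$. Then, for all real $h_1,\dots,h_N$,
\begin{equation}
\delta_{\max}\le 4u\,(u/\rho)^m .
\end{equation}
\end{theorem}

For $J=1/2$, the value studied in Ref.\ \cite{Schmid}, we take $q=2$ and $p=1$. This gives
\begin{equation}
\delta_{\max}\le 4u\,(5mu)^m\qquad (5mu\le1).
\label{half}
\end{equation}
With $m=N-1$, all splittings are of order $u^N$ at most. The clean splitting is of this same order, so no longitudinal field can generate a term of lower order. The same holds whenever $J$ is irrational or has an even denominator, since $|qJ-p|$ can then be made arbitrarily small. For $J=1/2$ and $2\le N\le1/(20u)$, we obtain $\delta_{\max}\le16u\,4^{-N}$, far below the level spacing. For long chains, the choice $m=\lfloor1/(5eu)\rfloor$ gives $\delta_{\max}\le4ue^{-m}$. This $N$-independent scale is familiar from prethermalization \cite{Mi,ElseFendley}.

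As in Refs.\ \cite{Mi,ElseFendley}, the protection comes from the parity of the number of domain walls. We use it to construct an exact $\pi$ mode for a chain in which the pulse on site $m+1$ is perfect. This mode is an analytic function of the pulse errors on the first $m$ sites, and it reaches site $m+1$ only if all of them are nonzero. The Schwarz lemma then yields the factor $(u/\rho)^m$. The proof also allows for transverse disorder, with $u$ the largest pulse error.

{\em Long chains.---}Equation (\ref{half}) stops improving with $N$ beyond $N\sim1/u$. No argument can keep all splittings below the level spacing for all $N$.

\begin{theorem}
Let $0<g,J<1$, with $g\ne J$ and $g+J\ne1$. There are $c,h_0>0$, depending only on $g$ and $J$, such that for every $0<dh\le h_0$, with probability one,
\begin{equation}
\delta_{\rm av}\ge e^{cN}\,2^{-N}
\label{main}
\end{equation}
for all sufficiently large $N$.
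\end{theorem}

The clean splitting decays at the rate $1/\xi_\pi$, which diverges as $g\to1$. An arbitrarily weak random field reduces the rate of the mean splitting to less than $\ln2$.

Our probe is the trace of $U^t$ at odd times $t$. A pair with splitting $\delta$ contributes a term of modulus $|1-e^{it\delta}|\le t\delta$, so that
\begin{equation}
\delta_{\rm av}\ge\frac2t\,2^{-N}\,|\tr U^t| .
\label{tracebound}
\end{equation}
It therefore suffices to find one fixed odd $t$ for which the trace grows exponentially with $N$. Define
\begin{equation}
\ln\lambda_\pm(t)=\int_0^\pi\frac{dk}{\pi}\,\ln\big|1\pm e^{it\epsilon_k}\big|
\label{lambda}
\end{equation}
and $\lambda(t)=\max\{\lambda_+(t),\lambda_-(t)\}$.

\begin{theorem}
Let $g$ and $J$ be as in Theorem 2.

(a) There are infinitely many odd $t$ with $\lambda(t)>1$.

(b) For every sufficiently large odd $t$ there is an integer $\ell$, and for every $\eta>0$ there is an $h_0>0$, with the following property. Let the fields on the $\ell$ sites at each end be random, with any $dh>0$. Let the remaining fields be arbitrary fixed numbers with $|h_j|\le h_0$. Then
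\begin{equation}
\Big|\frac1N\ln|\tr U^t|-\ln\lambda(t)\Big|\le\eta ,
\label{rate}
\end{equation}
except with probability at most $Ke^{-N/K}$. The constant $K$ is independent of $N$ and of the interior fields.
\end{theorem}

Theorem 2 follows from Theorem 3 and Eq.\ (\ref{tracebound}). Part (b) also shows that interior disorder is not needed. Random fields of any strength on a fixed number of sites at both ends of an otherwise clean chain already give Eq.\ (\ref{main}).

{\em Resonant eigenvectors.---}To see the mechanism, we exchange the roles of space and time \cite{Akila,BKP,Chan}. This turns the trace into a matrix element of a product of $N$ transfer matrices,
\begin{equation}
\tr U^t=\big(\cos\tfrac{\pi J}{2}\big)^{-t}\bra{+}T(h_N)\cdots T(h_1)\ket{+},
\label{dual}
\end{equation}
acting on a ring of $t$ spins. The clean matrix $T(0)$ describes free fermions labeled by frequencies $\omega$ \cite{Akila}, and the boundary state $\ket+$ is their vacuum.

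For $g+J>1$, an even-parity eigenvalue of $T(0)$ can reach the modulus $\lambda_+(t)$ only if the mode $\omega=\pi$ is filled. This mode is empty in $\ket+$, and its occupation is conserved. The growth factor of the clean trace is thus at most $\lambda_+(t)e^{-1/\xi_\pi}$. This is how $\pi$ pairing appears in the dual picture.

Longitudinal fields do not conserve this occupation, but they respect the translations and reflections of the ring. An even-parity state with the $\pi$ mode filled is invariant under translations if it contains an odd number of further fermions with
\begin{equation}
\omega_1+\dots+\omega_n=\pi \pmod{2\pi}.
\end{equation}
Fermions whose frequencies lie in the band (\ref{disp}) do not reduce the modulus of the eigenvalue. We thus recover the resonance condition for the decay of the $\pi$ mode derived by Yeh, Rosch, and Mitra \cite{Yeh}. It can be met for any nonzero bandwidth once $n$ and $t$ are large enough.

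The remaining difficulty is to show that these eigenvectors contribute with nonzero weight. We do this with an algebraic theorem that Bertini, Kos, and Prosen proved for the self-dual chain \cite{BKP}, and which we show to apply to the transfer matrix at all $0<g,J<1$. It implies that the fields near the two ends couple $\ket+$ to every symmetric state of the ring. The weight may be tiny, but it is amplified exponentially along the chain. The growth rate of the trace consequently jumps by at least $1/\xi_\pi$ when $dh$ becomes nonzero.

{\em Conclusions.---}Near a perfect spin flip, the $\pi$ pairing of a finite chain is robust against longitudinal fields of any strength. At fixed parameters and weak disorder, it is nevertheless a finite-size property. In long chains, the mean splitting exceeds the level spacing, and there is no unitary that anticommutes with $U$ to within the level spacing.

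These results do not conflict with the $N=12$ data of Ref.\ \cite{Schmid}, but they rule out extrapolating a spectrum-wide pairing to $N\to\infty$. They also have limits. The constants in Theorem 1 are too crude to reproduce those data. We have not made $h_0$ or the threshold length in Theorem 2 explicit, and that theorem does not cover strong interior disorder. Finally, Eq.\ (\ref{main}) concerns the mean splitting. It forces exponentially many pairs to be split by more than the level spacing, but leaves the median splitting open.

\onecolumngrid
\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental Material}

\section{Edge mode in arbitrary longitudinal fields}

We prove Theorem 1. Write the pulse on site $j$ as $iX_je^{-iu_jX_j}$, with $u_j=\pi(1-g)/2$, and drop the constant factors $i$. We treat $u_1,\dots,u_m$ as independent complex variables in the polydisk $|u_j|\le\rho$. Let $\tilde X_j=U_hX_jU_h^\dagger$, which acts only on site $j$. All norms are operator norms.

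\subsection{Exact mode for one perfect pulse}

For $0\le k\le m$, consider the chain of sites $1,\dots,k+1$ with $u_{k+1}=0$. Its Floquet operator is
\begin{equation}
V_k=R_kF_k,\qquad R_k=\prod_{j\le k}e^{-iu_j\tilde X_j},\qquad F_k=U_hPU_J ,
\end{equation}
where $P=\prod_jX_j$ and all factors are restricted to these sites. Since $PU_hP=U_h^\dagger$, the fields cancel in $F_k^2=U_J^2$. As $q$ is even and $p$ is odd,
\begin{equation}
F_k^q=i^{pk}Z_1Z_{k+1}\exp\Big[\frac{i\pi}{2}(qJ-p)\sum_{j\le k}Z_jZ_{j+1}\Big].
\end{equation}
Define $W_k=i^{-pk}V_k^qZ_{k+1}$. Moving all factors $F_k$ to the right shows that $W_k$ is $Z_1$ times a product of exponentials. The norms of their exponents add up to at most $qm\rho+\frac{\pi m}{2}|qJ-p|=\frac25$. Hence
\begin{equation}
\|W_k-Z_1\|\le e^{2/5}-1<\tfrac12 .
\end{equation}
The spectrum of $W_k$ thus lies in the disks of radius $\frac12$ about $\pm1$. Let $\Psi_k=f(W_k)$, with $f=\pm1$ on these disks. Explicitly,
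\begin{equation}
\Psi_k=-1+2\oint_{|z-1|=1}\frac{dz}{2\pi i}\,(z-W_k)^{-1}.
\end{equation}
This operator is holomorphic in the $u_j$ and satisfies $\Psi_k^2=1$. It equals $Z_1$ when all $u_j$ vanish. On the contour, $\|(z-Z_1)^{-1}\|\le1$ and $\|(z-W_k)^{-1}\|\le2$, so the resolvent identity gives
\begin{equation}
\|\Psi_k-Z_1\|\le2 .
\label{Psibound}
\end{equation}

The operator $Z_{k+1}$ anticommutes with $V_k$. It follows that $W_k$ commutes with $Z_{k+1}$ and anticommutes with $V_k$. Since $f$ is odd, the same is true for $\Psi_k$. The Floquet operator of any longer chain with $u_{k+1}=0$ is obtained by multiplying $V_k$ by gates on sites $j>k+1$ and by the bond gate involving $Z_{k+1}Z_{k+2}$. All of these commute with $\Psi_k$. Therefore $\Psi_k$ \emph{anticommutes with the Floquet operator of every longer chain in which} $u_{k+1}=0$.

\subsection{Splittings}

Suppose that $u_j=0$ for some $1\le j\le m$. Then $\Psi_{j-1}$ anticommutes with $V_m$ and commutes with $Z_{m+1}$. It thus commutes with $W_m$ and with $\Psi_m$. Consequently, $(1-\Psi_m\Psi_{j-1})/2$ is idempotent. It is continuous in the remaining variables and vanishes at the origin, so it vanishes identically. Hence $\Psi_m=\Psi_{j-1}$, which does not act on site $m+1$.

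The commutator $[\tilde X_{m+1},\Psi_m]$ therefore vanishes whenever one of $u_1,\dots,u_m$ does, and is divisible by their product. By Eq.\ (\ref{Psibound}), its norm is at most $4$ on the polydisk. The maximum principle, applied to the quotient, gives
\begin{equation}
\|[\tilde X_{m+1},\Psi_m]\|\le4\prod_{j=1}^m\frac{|u_j|}{\rho}.
\label{schwarz}
\end{equation}

We now return to real $u_j$ with $|u_j|\le u$. Then $W_m$ is unitary, and $\Psi=\Psi_m$ is Hermitian and unitary. We have $U=e^{-iu_{m+1}\tilde X_{m+1}}U'$, where $U'$ has a perfect pulse on site $m+1$ and anticommutes with $\Psi$. Let $X_\pm=(\tilde X_{m+1}\pm\Psi\tilde X_{m+1}\Psi)/2$ and
\begin{equation}
U(x)=e^{-iu_{m+1}(X_++xX_-)}\,U',\qquad 0\le x\le1 .
\end{equation}
Since $U(0)$ anticommutes with $\Psi$, its spectrum is exactly paired. The eigenphases and eigenvectors of an analytic unitary family can be chosen analytic \cite{Kato}, and the eigenphases obey $|\partial_xE|\le\|\partial_xU\|\le u\|X_-\|$. At $x=1$, every pair is thus split by at most $2u\|X_-\|=u\|[\tilde X_{m+1},\Psi]\|$. Together with Eq.\ (\ref{schwarz}), this proves Theorem 1.

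\section{Transfer matrix without longitudinal fields}

From here on, $g$ and $J$ are as in Theorem 2 and $t\ge3$ is odd. We abbreviate
\begin{equation}
\theta=\frac{\pi g}{2},\quad\phi=\frac{\pi J}{2},\quad a=i\tan\phi,\quad b=i\tan\theta,\quad\beta=\sin\pi g\sin\pi J .
\end{equation}
On $0\le k\le\pi$, the band $\epsilon_k$ increases from $\epsilon_-=\pi|g-J|$ to $\epsilon_+=\pi(1-|1-g-J|)$. We have $0<\epsilon_-<\epsilon_+<\pi$.

\subsection{Space-time duality}

Insert the $Z$ basis after each period in $\tr U^t$. The history of one qubit is then a basis state of a ring of $t$ spins, with Pauli operators $\sigma^\alpha_\tau$. Define
\begin{equation}
M_\alpha=\sum_\tau\sigma_\tau^\alpha,\qquad\mathcal N=\sum_\tau\frac{1-\sigma_\tau^x}{2},\qquad\mathcal D=\sum_\tau\frac{1-\sigma_\tau^z\sigma_{\tau+1}^z}{2}.
\end{equation}
The one-qubit gates give the history of qubit $j$ the weight $e^{i\pi h_jM_z/2}(\cos\theta)^tb^{\mathcal D}$. Neighboring histories are coupled by the matrix $A=\prod_\tau(e^{i\phi}+e^{-i\phi}\sigma_\tau^x)=(2\cos\phi)^ta^{\mathcal N}$. Let $\ket+$ be the normalized state with $\mathcal N=0$. The sum over histories at each open end gives $2^{t/2}\ket+$, and $A\ket+=(2\cos\phi)^t\ket+$. This proves Eq.\ (\ref{dual}), with
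\begin{equation}
T(h)=e^{i\pi hM_z/2}\,T_0,\qquad T_0=(2\cos\phi\cos\theta)^t\,b^{\mathcal D}a^{\mathcal N}.
\end{equation}
These matrices are invertible and commute with the translations and reflections of the ring. Let $\mathcal W$ be the subspace of states invariant under all of these symmetries. It contains $\ket+$ and is preserved by every $T(h)$.

\subsection{Spectrum}

The diagonalization of $T_0$ is standard \cite{SML,Akila}. We include it because we need the eigenvectors. Introduce fermions by $\sigma^x_\tau=1-2c_\tau^\dagger c_\tau$ and $\sigma^z_\tau=(\prod_{\tau'<\tau}\sigma^x_{\tau'})(c_\tau+c_\tau^\dagger)$. In the sector of parity $(-1)^{\mathcal N}=\zeta$, they obey $c_{t+1}=-\zeta c_1$. Their Fourier modes have frequencies with $e^{i\omega t}=-\zeta$ and occupations $n_\omega$. There are $(t-1)/2$ blocks $\{\omega,-\omega\}$ with $0<\omega<\pi$. One further mode remains, at $\omega_*=\pi$ for $\zeta=1$ and at $\omega_*=0$ for $\zeta=-1$.

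Both $\mathcal N$ and $\mathcal D$ are sums of contributions from the blocks and from $\omega_*$. On the two singly occupied states of a block, both contributions equal $1$, and $b^{\mathcal D}a^{\mathcal N}$ acts as $ab$. On the span of the empty and the doubly occupied state, they are $\mathcal N=1+\Sigma^z$ and $\mathcal D=1-\Sigma^z\cos\omega-\Sigma^y\sin\omega$, with suitable Pauli matrices $\Sigma^\alpha$. There, $b^{\mathcal D}a^{\mathcal N}/(ab)$ has unit determinant and half trace
\begin{equation}
y_\omega=\frac{(a+a^{-1})(b+b^{-1})-(a-a^{-1})(b-b^{-1})\cos\omega}{4}=\frac{\cos\omega-\cos\pi g\cos\pi J}{\beta}.
\end{equation}
Its eigenvalues have moduli $e^{\pm\kappa_\omega}$, where
\begin{equation}
\kappa_\omega=\operatorname{arccosh}\max\{1,|y_\omega|\}=\int_0^\pi\frac{dk}{\pi}\ln|2(y_\omega-\cos k)| .
\end{equation}
In particular, $\kappa_\omega=0$ for $\epsilon_-\le\omega\le\epsilon_+$.

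The mode $\omega_*=\pi$ contributes the factor $1$ when empty and $ab$ when filled. The mode $\omega_*=0$ contributes $b$ when empty and $a$ when filled. Since $ab+(ab)^{-1}=2y_\pi$ and $a/b+b/a=2y_0$, the two moduli are $|ab|^{1/2}e^{\pm\kappa_{\omega_*}/2}$ in both cases. Let $n_*$ be the occupation with the larger modulus.

Multiplying the largest factors, and using $(2\cos\phi\cos\theta)^2|ab|=\beta$, we find that all eigenvalues of $T_0$ in sector $\zeta$ are bounded in modulus by
\begin{equation}
\beta^{t/2}\exp\Big(\frac12\sum_\omega\kappa_\omega\Big)=\exp\Big(\frac12\int_0^\pi\frac{dk}{\pi}\ln\prod_\omega|2(\cos\omega-\cos\epsilon_k)|\Big)=\lambda_\zeta(t).
\label{top}
\end{equation}
Here $\omega$ runs over all $t$ frequencies. The last step uses $\prod_\omega2(\cos\epsilon-\cos\omega)=2(\cos t\epsilon+\zeta)=\zeta|1+\zeta e^{it\epsilon}|^2$.

For $g+J>1$ and $\zeta=1$, we have $n_*=1$ and $\kappa_\pi=\ln|ab|=1/\xi_\pi$. Eigenvalues with $n_\pi=0$ are then bounded by $\lambda_+(t)e^{-1/\xi_\pi}$, as stated in the main text.

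\subsection{Symmetric eigenvectors}

We show that for all large odd $t$ and both signs $\zeta$, the bound (\ref{top}) is attained within $\mathcal W$.

Choose a positive integer $n$ with $(-1)^{n+n_*}=\zeta$, and an integer $l$ with $\pi l+n_*\omega_*\in2\pi\mathbb Z$, such that $\epsilon_-<\pi l/n<\epsilon_+$. The first two conditions only fix the parities of $n$ and $l$. Such a choice thus exists for large $n$, and it does not depend on $t$.

The allowed frequencies are $\pi\nu/t$, with $\nu$ odd for $\zeta=1$ and even for $\zeta=-1$. Let $\nu$ be the largest allowed integer with $n\nu+n(n-1)\le lt$. For $\zeta=1$, we have $l\equiv n$ modulo $2$, and for $\zeta=-1$, $l$ is even. In both cases, the remainder $lt-n\nu-n(n-1)$ is even and lies in $[0,2n)$. Take the integers $\nu,\nu+2,\dots,\nu+2(n-1)$ and add the remainder to the last one. This gives distinct allowed frequencies with
\begin{equation}
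\omega_1+\dots+\omega_n=\pi l,\qquad\omega_i=\pi l/n+O(1/t).
\end{equation}
For large $t$, they all lie in the band.

Construct $\ket v$ as follows. In the block of each $\omega_i$, fill $\omega_i$ and leave $-\omega_i$ empty. In every other block, take an eigenvector of largest modulus in the span of the empty and the doubly occupied state. Give the mode $\omega_*$ the occupation $n_*$. Then $\ket v$ has parity $\zeta$. Since $\kappa_{\omega_i}=0$, it is an eigenvector of $T_0$ whose eigenvalue has modulus $\lambda_\zeta(t)$. Translation acts as $c_\tau\to c_{\tau+1}$ and multiplies $\ket v$ by $\exp[\pm i(\pi l+n_*\omega_*)]=1$.

The reflection $\mathcal R:\tau\to t+1-\tau$ satisfies $\mathcal Rc_\tau\mathcal R=(-1)^{\mathcal N}c_{t+1-\tau}$, and hence $\mathcal Rn_\omega\mathcal R=n_{-\omega}$. Thus $n_{\omega_1}-n_{-\omega_1}$ equals $1$ on $\ket v$ and $-1$ on $\mathcal R\ket v$. The sum $\ket v+\mathcal R\ket v$ is therefore nonzero. It lies in $\mathcal W$ and has the same eigenvalue as $\ket v$. We conclude that \emph{the spectral radius of $T_0$ on $\mathcal W$ is $\lambda(t)$ for all large odd $t$}.

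\subsection{Sign of the growth rate}

We prove Theorem 3(a). The band is smooth, and its only stationary points are $k=0$ and $k=\pi$, with curvatures $\beta/\sin\epsilon_-$ and $-\beta/\sin\epsilon_+$. With $w_\pm=\sqrt{\sin\epsilon_\pm}$, stationary phase gives
\begin{equation}
\int_0^\pi\frac{dk}{\pi}\cos s\epsilon_k=\frac{w_-\cos(s\epsilon_-+\frac\pi4)+w_+\cos(s\epsilon_+-\frac\pi4)}{\sqrt{2\pi\beta s}}+O(s^{-3/2})
\end{equation}
for positive integers $s$. We insert $\ln|1+\zeta re^{ix}|=\sum_{n\ge1}(-1)^{n+1}(\zeta r)^n\cos(nx)/n$ into Eq.\ (\ref{lambda}) and let $r\uparrow1$. The integral converges by dominated convergence, as $r|1+\zeta e^{ix}|^2\le|1+\zeta re^{ix}|^2\le4$. The integrated series converges absolutely at $r=1$. We obtain
\begin{gather}
\sqrt{2\pi\beta t}\,\ln\lambda_\zeta(t)=\Phi(x_-,x_+)+O(1/t),\qquad x_\pm=t\epsilon_\pm+\frac\pi2(1-\zeta),\\
\Phi(x_-,x_+)=\sum_{n\ge1}\frac{(-1)^{n+1}}{n^{3/2}}\Big[w_-\cos\big(nx_-+\tfrac\pi4\big)+w_+\cos\big(nx_+-\tfrac\pi4\big)\Big].
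\end{gather}

Let $\mathcal K$ be the set of limit points of $(t\epsilon_-,t\epsilon_+)$ modulo $2\pi$, as $t\to\infty$ through odd values. By Dirichlet's approximation theorem, there are arbitrarily large even $t'$ for which both $t'\epsilon_\pm$ are arbitrarily close to $2\pi\mathbb Z$. Replacing $t$ by $t'-t$ shows that $\mathcal K=-\mathcal K$. Since $\Phi$ is continuous, it suffices to find a point $x$ of $\mathcal K$ or of $\mathcal K+(\pi,\pi)$ at which
\begin{equation}
\frac{\Phi(x)+\Phi(-x)}{\sqrt2}=w_-\chi(x_-)+w_+\chi(x_+)>0,\qquad\chi(x)=\sum_{n\ge1}\frac{(-1)^{n+1}\cos nx}{n^{3/2}}.
\label{positive}
\end{equation}
We use two facts. First, $\chi(x)>0$ whenever $\cos x\ge0$, because
\begin{equation}
\chi(x)=\frac{1}{\Gamma(3/2)}\int_0^\infty dy\,\sqrt y\;\frac{e^{-2y}+e^{-y}\cos x}{|1+e^{-y+ix}|^2}.
\end{equation}
Second, the average of $\cos t\alpha$ over odd $t$ vanishes unless $\alpha\in\pi\mathbb Z$.

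If $\epsilon_-+\epsilon_+\ne\pi$, neither the sum nor the difference of the band edges lies in $\pi\mathbb Z$. The product $\cos t\epsilon_-\cos t\epsilon_+$ then averages to zero, so $\mathcal K$ contains a point with $\cos x_-\cos x_+\ge0$. After a shift by $(\pi,\pi)$ if necessary, both cosines are nonnegative, and Eq.\ (\ref{positive}) holds.

If $\epsilon_-+\epsilon_+=\pi$, which includes $J=1/2$, then $w_-=w_+$ and $x_+=\pi-x_-$ on $\mathcal K$. The odd terms of the two series cancel, leaving $\chi(x_-)+\chi(x_+)=2^{-1/2}\chi(x_+-x_-)$. Since $\cos t(\epsilon_+-\epsilon_-)$ averages to zero, $\mathcal K$ contains a point with $\cos(x_+-x_-)\ge0$. Again Eq.\ (\ref{positive}) holds.

\section{Random longitudinal fields}

We prove Theorem 3(b). Fix an odd $t$ for which the spectral radius of $T_0$ on $\mathcal W$ is $\lambda=\lambda(t)$.

\subsection{Fields at the ends}

We use the following result, Theorem 1 of Ref.\ \cite{BKP}. \emph{For odd $t$, every operator that commutes with $M_x$, $M_y$, $M_z$, and $\exp[\frac{i\pi}{4}\sum_\tau(\sigma^z_\tau\sigma^z_{\tau+1}-1)]$ is a linear combination of the translations and reflections of the ring.} The fourth operator equals $(-1)^{\mathcal D/2}$, where $\mathcal D$ is even. All four operators are Hermitian. By the double commutant theorem, the unital algebra that they generate consists of all operators commuting with the translations and reflections. Its restriction to $\mathcal W$ is the full matrix algebra $\operatorname{End}\mathcal W$.

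Let $\mathcal S$ be the linear span of the $T(h)$ for real $h$, and $\mathcal A$ the algebra that it generates. The space $\mathcal S$ contains $QT_0$ for every spectral projector $Q$ of $M_z$. By the Cayley--Hamilton theorem, $\mathcal A$ contains $1$ and $T_0^{-1}$, and hence $M_z$. Write $M_z=M^++M^-$, where $M^\pm$ changes $\mathcal N$ by $\pm1$. Then
\begin{equation}
T_0^{-1}M_zT_0=a^{-1}M^++aM^- .
\end{equation}
Since $a^2\ne1$, both $M^\pm$ lie in $\mathcal A$, and so do $M_y$ and $M_x$. It follows that $\mathcal A$ contains $a^{-\mathcal N}$, and thus $b^{\mathcal D}=(-\tan^2\theta)^{\mathcal D/2}$. The sign of this real diagonal matrix is $(-1)^{\mathcal D/2}$ and is a polynomial in it. Thus $\mathcal A$ contains all four operators above and restricts to $\operatorname{End}\mathcal W$.

We need products of one fixed length. Let $\ket\Uparrow\in\mathcal W$ be the state with $M_z=t$. The matrix $G=\ket\Uparrow\bra\Uparrow T_0$ lies in $\mathcal S$ and satisfies $G^2=(e^{i\phi}\cos\theta)^tG$. It is nonzero on $\mathcal W$. Hence finitely many matrices $LGL'$, with $L$ and $L'$ products of transfer matrices, span $\operatorname{End}\mathcal W$. Replacing $G$ by a power of $G$ changes each of them only by a nonzero factor, so we can give them a common length $\ell$. Therefore \emph{the products $T(h_\ell)\cdots T(h_1)$ span $\operatorname{End}\mathcal W$}.

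For $C\in\operatorname{End}\mathcal W$ and $N\ge2\ell$, define
\begin{equation}
f_C=\bra+T(h_N)\cdots T(h_{N-\ell+1})\,C\,T(h_\ell)\cdots T(h_1)\ket+ .
\end{equation}
Up to a phase, this is a polynomial of degree at most $t$ in each of the $2\ell$ variables $z_j=e^{i\pi h_j}$. By the spanning property, it vanishes identically only if $C=0$. The linear map from $C$ to the coefficients is thus injective. For any fixed norm on $\operatorname{End}\mathcal W$, the largest coefficient has modulus at least $c_1\|C\|$, with $c_1>0$ independent of $C$ and $N$.

\subsection{Probability of cancellations}

Let $z=e^{i\pi h}$, with $h$ uniform in $[-dh,dh]$. Its distribution has a bounded density on the unit circle, so $\mathbb E|z-w|^{-1/2}\le K_0$ uniformly in $w\in\mathbb C$, for some $K_0\ge1$.

Consider a nonzero polynomial $f=\sum_{s\le t}f_sz^s$. Reflecting the roots outside the unit disk gives $|f(z)|=\mathcal M\prod_i|z-w_i|$ on the unit circle. Here $\mathcal M$ is the modulus of the leading coefficient times the moduli of the outside roots. Vieta's formulas give $|f_s|\le2^t\mathcal M$. As there are at most $t$ roots, H\"older's inequality yields, for every $s$,
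\begin{equation}
\mathbb E|f|^{-1/(2t)}\le\sqrt2K_0\,|f_s|^{-1/(2t)}.
\end{equation}
We apply this to the $2\ell$ variables of $f_C$ in turn, each time selecting the power that occurs in the monomial with the largest coefficient. Markov's inequality then gives
\begin{equation}
\mathbb P\big(|f_C|\le x\|C\|\big)\le K_1x^{1/(2t)}
\label{small}
\end{equation}
for all $x>0$ and $C\ne0$. The constant $K_1$ depends on $dh$, but not on $C$ or $N$.

\subsection{Fields in the interior}

We use the standard method of invariant cones; compare Ref.\ \cite{Ruelle}. Decompose $\mathcal W=\mathcal W_1\oplus\mathcal W_2$. Here $\mathcal W_1$ is the sum of the generalized eigenspaces of $T_0$ with eigenvalues of modulus $\lambda$, and $\mathcal W_2$ is the sum of the others. Choose $0<\gamma\le\eta/4$ so small that the eigenvalues on $\mathcal W_2$ have moduli below $\lambda e^{-3\gamma}$. Rescaling a Jordan basis gives norms with
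\begin{equation}
\lambda e^{-\gamma}\|v_1\|\le\|T_0v_1\|\le\lambda e^{\gamma}\|v_1\|,\qquad\|T_0v_2\|\le\lambda e^{-3\gamma}\|v_2\|
\end{equation}
for $v_i\in\mathcal W_i$. Set $\|v\|=\max\{\|v_1\|,\|v_2\|\}$. Choose $h_0>0$ such that $\|T(h)-T_0\|\le\lambda(e^{-2\gamma}-e^{-3\gamma})$ for $|h|\le h_0$. This choice does not depend on $dh$.

For such $h$, we have $\|T(h)\|\le\lambda e^{2\gamma}$. If $\|v_2\|\le\|v_1\|$, then
\begin{equation}
\|(T(h)v)_2\|\le\lambda e^{-2\gamma}\|v\|\le\|(T(h)v)_1\| .
\end{equation}
The cone $\|v_2\|\le\|v_1\|$ is thus invariant, and norms in it are multiplied by at least $\lambda e^{-2\gamma}$ per step. For every sequence of interior fields bounded by $h_0$, the product $C=T(h_{N-\ell})\cdots T(h_{\ell+1})$ obeys
\begin{equation}
(\lambda e^{-2\gamma})^{N-2\ell}\le\|C\|\le(\lambda e^{2\gamma})^{N-2\ell}.
\label{cone}
\end{equation}

For this $C$, Eq.\ (\ref{dual}) reads $\tr U^t=(\cos\phi)^{-t}f_C$. We always have $|f_C|\le K_2\|C\|$ with a constant $K_2$. By Eq.\ (\ref{small}), we have $|f_C|>e^{-\gamma N}\|C\|$ except with probability $K_1e^{-\gamma N/(2t)}$. Since $3\gamma<\eta$, Eq.\ (\ref{cone}) now gives Eq.\ (\ref{rate}) for large $N$. Enlarging $K$ covers the remaining $N$. This proves Theorem 3(b).

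\subsection{Implications}

By Theorem 3(a), we can choose $t$ large enough for part (b) and with $\lambda(t)>1$. Fix $0<c<c'<\ln\lambda(t)$ and set $\eta=\ln\lambda(t)-c'$. For $0<dh\le h_0$, we condition on the interior fields and apply Theorem 3(b). The exceptional probabilities are summable in $N$. By the Borel--Cantelli lemma, almost surely
\begin{equation}
|\tr U^t|\ge e^{c'N}
\end{equation}
for all large $N$. Equation (\ref{tracebound}) then proves Theorem 2.

Two further consequences were used in the main text. First, in any partition, the pairs with $\delta\le e^{cN}2^{-N}$ contribute at most $te^{cN}/2$ to $|\tr U^t|$, and each remaining pair contributes at most $2$. For large $N$, more than $e^{cN}$ pairs are therefore split by more than $e^{cN}2^{-N}$.

Second, let $\Psi$ be any unitary. As $t$ is odd, $2\tr U^t=\tr[(\Psi^\dagger U\Psi)^t-(-U)^t]$. Telescoping the difference bounds its modulus by $t2^N\|U\Psi+\Psi U\|$. Almost surely, for all large $N$ and all unitaries $\Psi$,
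\begin{equation}
\|U\Psi+\Psi U\|\ge e^{cN}2^{-N}.
\end{equation}

\end{document}
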